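# Above the Glauberman correspondence over number fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Turull and Ladisch proved that the Clifford theories above a character and above its Glauberman correspondent agree over $\mathbb Q_p$. We compute the obstruction over $\mathbb Q$, exactly for solvable groups and up to a controlled Brauer class for a much larger class of groups. As a consequence, $\mathbb Q_p$ can be replaced by an explicit abelian $2$-extension of $\mathbb Q$ contained in $\mathbb Q_p$, up to a Brauer class that is split at $p$ and by $\zeta_p$. For $p$-solvable groups we obtain McKay bijections that commute with Navarro's Galois automorphisms and with all Galois automorphisms of odd order.

## 1. Introduction

Let $K\trianglelefteq G$ be finite groups and $P\le G$ a $p$-subgroup with $P\cap K=1$. Put $N=N_G(P)$ and $L=C_K(P)$, and assume $G=KN$. Let $\theta\in\operatorname{Irr}K$ be a $P$-invariant character of $p$-defect zero such that the block of $KP$ covering $\theta$ has defect group $P$. Let $\varphi\in\operatorname{Irr}L$ be its Dade–Glauberman–Nagao correspondent. If $p\nmid|K|$, then $\theta$ is any $P$-invariant irreducible character and $\varphi$ is its Glauberman correspondent.

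### Known results

Dade [Da] found a bijection $\operatorname{Irr}(G|\theta)\to\operatorname{Irr}(N|\varphi)$. For $p\nmid|K|$, Turull [T1] showed that it can be chosen to preserve character fields and Schur indices over $\mathbb Q_p$. Ladisch [L1, Theorem 11.1, Corollaries 11.2 and 11.3] obtained graded Morita equivalences over $\mathbb F_p$ and $\mathbb Q_p$ for arbitrary $K$. The later extensions to Brauer characters by Fu [Fu] and to central defect groups by Chen [Ch] also concern only $p$-adic Galois automorphisms.

Over $\mathbb Q$ the statement fails for $G=\mathrm{GL}_2(3)$ and $p=3$. It holds when $|K|$ is odd and prime to $p$ [L2].

### New results

Consider the following hypotheses, where $S$ runs over the nonabelian simple sections of $K$:

- $(*)$ $\ p$ does not divide the order of the derived group $\operatorname{Out}(S)'$;
- $(**)$ $\ p$ does not divide $|\operatorname{Out}(S)|$.

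Solvable groups satisfy $(**)$. By the known structure of $\operatorname{Out}(S)$ (see [GLS, Theorem 2.5.12] for groups of Lie type), every prime dividing $|\operatorname{Out}(S)'|$ divides $|S|$. So **every $p'$-group, and every $p$-solvable group, satisfies $(*)$**. For $p\ge5$, $(*)$ can fail only if $K$ has a section $\mathrm{PSL}_n^\epsilon(q)$ with $p\mid(n,q-\epsilon)$. These two remarks are our only use of the classification of finite simple groups.

Let $b$ be the sum of the $G$-conjugates of the idempotent $e_\theta$, and $b'$ the sum of the $N$-conjugates of $e_\varphi$. Let $F_0$ be the field generated by the coefficients of $b$. It lies in $\mathbb Q(\chi)$ for every $\chi\in\operatorname{Irr}(G|\theta)$. Let $2^a$ be the $2$-part of $p-1$, and put
$$k_p=\mathbb Q_p\cap\mathbb Q\big(\zeta_{2^{a+1}},\ \sqrt\ell:\ \ell\text{ prime}\big).$$
Finally put
$$c(\theta)=|K|/\theta(1),\qquad d(\theta)=\pm\,c(\theta)/c(\varphi).$$
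The sign is chosen so that $d(\theta)\equiv1\pmod p$, and is $+$ if $p=2$. This is possible by Lemma 3.

**Theorem A.** *Assume $(*)$, or assume that $N/C_G(P)$ is a $p$-group. Then there are a number field $k_0\subseteq k_p$ and a central simple algebra $D$ over $k=k_0F_0$ such that:*

1. *$kGb$ and $D\otimes_k kNb'$ are $G/K$-graded Morita equivalent.*
2. *$D$ is split by $k(\zeta_p)$ and at all primes above $p$.*
3. *Under $(**)$, $D$ is Brauer equivalent to the extension to $k$ of the cyclic algebra $(\mathbb Q(\zeta_p)/\mathbb Q,\,d(\theta))$. This cyclic algebra has order at most $2$ in $\operatorname{Br}(\mathbb Q)$.*

*If $p=2$, or if $N/C_G(P)$ is a $p$-group, one can take $k_0=\mathbb Q$.*

Thus for $K\le Y\le G$ there are bijections $\iota$ from the irreducible characters of $Y$ over $b$ to those of $Y\cap N$ over $b'$, with $\chi(1)/\theta(1)=\iota\chi(1)/\varphi(1)$. They commute with restriction, induction, $N$-conjugation and $\operatorname{Gal}(\overline{\mathbb Q}/k)$. The Brauer classes of $\chi$ and $\iota\chi$ over $k(\chi)$ differ by $D\otimes_k k(\chi)$. Hence the same bijections preserve character fields over $k$, and Schur indices over both $\mathbb Q_p$ and $k(\zeta_p)$.

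For solvable $K$ and $G=KP$, part 3 determines exactly how the correspondence $\theta\mapsto\varphi$ changes rational Brauer classes.

**Corollary B.** *Let $G$ be $p$-solvable with Sylow $p$-subgroup $P$. There is a bijection $\operatorname{Irr}_{p'}(G)\to\operatorname{Irr}_{p'}(N_G(P))$ that commutes with $\operatorname{Aut}(G)_P\times\operatorname{Gal}(\overline{\mathbb Q}/k_p)$. In particular it commutes with every element of odd order of $\operatorname{Gal}(\mathbb Q(\zeta_{|G|})/\mathbb Q)$.*

For odd $p$, the general result known before uses the decomposition group at $p$ [Na, T2]. Full Galois equivariance was known for $p=2$ and for groups of odd order [Is].

**Proposition C.** *Let $p$ be odd. For each odd prime $\ell\equiv-1\pmod p$ there is a solvable example, with $p\nmid|K|$ and $F_0=\mathbb Q$, in which bijections as above exist only if $\sqrt{-\ell}\in k$. In this example $\theta$ has rational Schur index $2$ and $\varphi$ has rational Schur index $1$.*

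So no single number field works for all groups.

Theorem A strengthens Turull's theorem in its full generality. It strengthens Ladisch's characteristic zero equivalence under the stated hypothesis, which I have not been able to remove. The main step is an explicit formula for the obstruction, Theorem 5.

The obstruction, and its normalization on $C_G(P)$ by the Brauer homomorphism, come from [L1]. The reduction to chief factors follows a familiar pattern in coprime action; compare [HT]. Section 6 uses classical models of the Weil representation [Ge, Is].

## 2. The normalized obstruction

Write $\mathcal G=\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)$, and let $\mu$ be the group of roots of unity of $p$-power order. Fix a valuation ring $\mathcal O$ of $\overline{\mathbb Q}$ above $p$. Congruences, and bars over algebra elements, refer to its maximal ideal. Cohomology is continuous and written additively.

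Let a $p$-group $P$ act on a finite group $K$, and put $L=C_K(P)$. Call a $P$-invariant defect zero character $\theta$ *good* if $\operatorname{Br}_P(\bar e_\theta)\ne0$. Equivalently, $\theta_L\not\equiv0$; equivalently, $P$ is a defect group of the block $e_\theta$ of $K\rtimes P$.

For good $\theta$ we have $\operatorname{Br}_P(\bar e_\theta)=\bar e_\varphi$ for a unique defect zero character $\varphi=\theta_P$ of $L$, and $\theta\mapsto\theta_P$ is injective [NT, Ch. V, §12]. Comparing coefficients gives
$$\theta(l)\equiv n\,\varphi(l)\quad(l\in L),\qquad n=c(\theta)/c(\varphi).\tag{1}$$

The reductions of the defect zero characters are linearly independent. So $\varphi$ is the only one that is congruent to a unit multiple of $\theta_L$. In particular $(\theta_Q)_{P/Q}=\theta_P$ for $Q\trianglelefteq P$.

Evaluating (1) on primitive idempotents shows that $\varphi$ is the only defect zero character of $L$ whose multiplicity in $\theta_L$ is prime to $p$. Conversely, the existence of such a character forces $\theta_L\not\equiv0$. Thus goodness and $\theta_P$ do not depend on $\mathcal O$, and they are compatible with $\mathcal G$.

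An *operator group* for $\theta$ is a profinite group $H$ with

- a continuous action on $K\rtimes P$ preserving $K$ and $P$, and
- a continuous homomorphism $H\to\mathcal G$ with finite kernel and open image,

such that $\theta(h(g))=h(\theta(g))$ for $h\in H$, $g\in K$. Let $\bar H$ be the image of $H$ in $\operatorname{Aut}(P)\times\mathcal G$, and let $H^0$ be the kernel of $H\to\bar H$.

Let $(V,\rho)$ and $(W,\rho')$ afford $\theta$ and $\varphi$ over $\overline{\mathbb Q}$. Consider the triples $(h,T,T')$ in which $T,T'$ are $h$-semilinear bijections of $V,W$ with
$$T\rho(g)T^{-1}=\rho(h(g)),\qquad T'\rho'(l)T'^{-1}=\rho'(h(l)).$$
Modulo simultaneous rescaling of $T$ and $T'$, they form an extension $\tilde H$ of $H$ by $\overline{\mathbb Q}^\times$. It acts semilinearly on $M=\operatorname{Hom}_L(W,V)$ by $f\mapsto TfT'^{-1}$.

**Lemma 1.** *Let $(h,u,v)$ be a triple with $h\in H^0$ and $u,v$ of finite order, and let $t$ be its action on $M$. Then $u\in\mathcal OKe_\theta$, $v\in\mathcal OLe_\varphi$, and $\bar u$ is $P$-fixed. The following are equivalent:*

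- (a) $\operatorname{Br}_P(\bar u)=\bar v$;
- (b) $\operatorname{tr}(u\rho(l))\equiv n\operatorname{tr}(v\rho'(l))$ *for all* $l\in L$;
- (c) $\operatorname{tr}t\equiv\dim M$;
- (d) *the fixed space of the $p'$-part of $t$ has dimension prime to $p$.*

*The triples satisfying these conditions define a normal subgroup $J$ of $\tilde H$, independent of $\mathcal O$, which maps onto $H^0$ with kernel $\mu$. Moreover $\dim M\equiv n$.*

*Proof.* The element $u$ normalizes the matrix algebra $\mathcal OKe_\theta$, so it is a scalar multiple of a unit of that algebra. Its determinant is a root of unity, so it is itself a unit. The same holds for $v$.

For $x\in P$, the elements $x(u)$ and $u$ induce the same automorphism. So $x(u)=\nu(x)u$ for a homomorphism $\nu:P\to\mu$, and $\bar u$ is $P$-fixed. The unit $\operatorname{Br}_P(\bar u)$ induces $h$ on the block of $\varphi$. Hence $\operatorname{Br}_P(\bar u)=\lambda\bar v$ for a scalar $\lambda$, which depends multiplicatively on the triple.

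By (1) and summation over $P$-orbits, $\theta(\alpha)=n\varphi(\operatorname{Br}_P\alpha)$ for every $P$-fixed element $\alpha$ of the reduced group algebra. Therefore
$$\operatorname{tr}(u\rho(l))\equiv n\lambda\operatorname{tr}(v\rho'(l)).$$
If $j$ is a primitive idempotent of $\mathcal OLe_\varphi$, then also $\operatorname{tr}t=\theta(uv^{-1}j)\equiv n\lambda$. In particular $\dim M\equiv n$, and each of (a), (b), (c) says that $\lambda=1$.

Let $\xi$ be the $p'$-root of unity lifting $\lambda$. Then $\operatorname{tr}(t_{p'}^i)\equiv n\xi^i$ for all $i$. So $\xi$ is the only eigenvalue of $t_{p'}$ whose multiplicity is prime to $p$, and (d) also says that $\lambda=1$.

Condition (d) is invariant under conjugation and does not involve $\mathcal O$. Finally, multiplying $u$ by a root of unity multiplies $\lambda$ by its reduction. ∎

Let $J_1\le J$ consist of the elements whose determinant on $M$ has $p'$-order. Since $p\nmid\dim M$, we have $J=J_1\times\mu$. Define
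$$\operatorname{ob}(\theta)=\operatorname{ob}_P(\theta)\in H^2(\bar H,\overline{\mathbb Q}^\times)$$
to be the class of the extension $\tilde H/J_1$.

For some $p'$-number $m$, the group $\tilde H/J_1$ acts on the line $(\det M)^{\otimes m}$. So $\operatorname{ob}(\theta)$ is killed by the $p'$-number $m\dim M$. Classes of $p'$-order are detected with coefficients in $\overline{\mathbb Q}^\times/\mu$. We may therefore compute with $\tilde H/J$.

The class $\operatorname{ob}(\theta)$ is compatible with pullback along homomorphisms of operator groups, and we omit such pullbacks from the notation. Every operator group maps to the full stabilizer of $(K,P,\theta)$ in $\operatorname{Aut}(K\rtimes P)\times\mathcal G$. So $\operatorname{ob}(\theta)$ depends only on $\bar H$. In particular, we may assume that $H$ contains the conjugations by $L$, and also those by $P$ if $P$ is abelian.

**Lemma 2.** *Let $X^+$ and $X^-$ be semilinear representations of $\tilde H$ on which $\overline{\mathbb Q}^\times$ acts by scalar multiplication. Suppose that $\operatorname{tr}(t|X^+)-\operatorname{tr}(t|X^-)=1$ for every $p'$-element $t\in J$. Then $\operatorname{ob}(\theta)=0$.*

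*Proof.* For such $t$ we have $X^+\cong X^-\oplus1$ as $\langle t\rangle$-modules. So $J$ acts through $\mu$ on the line $\det X^+\otimes(\det X^-)^{-1}$, and scalars act on this line with weight one. For a nonzero vector $z$ of the line, the stabilizer of $\mu z$ splits $\tilde H/J$. ∎

Let $F$ be the fixed field of $H$. Let $B(\bar H)\le H^2(\bar H,\overline{\mathbb Q}^\times)$ consist of the inflations of those classes in $\operatorname{Br}(F)$ that are split by $F(\zeta_p)$ and at all primes above $p$. This group is killed by $p-1$.

The groups $B$ are preserved by pullback. They are also preserved by corestriction. Indeed, the corestriction of an inflated Brauer class is a multiple of the inflation of its field-theoretic corestriction, and the latter preserves both splitting conditions.

## 3. Two trace computations

**Lemma 3.** *Let $|P|=p$. Then $n\equiv\pm1$. If $H$ centralizes $P$, then $\operatorname{ob}(\theta)\in B(\bar H)$.*

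By transitivity, $n\equiv\pm1$ for every $P$.

*Proof.* We may take $H$ to be the centralizer of $P=\langle x\rangle$ in the full stabilizer. Then $\bar H=\operatorname{Gal}(\overline{\mathbb Q}/F)$ and $\operatorname{ob}(\theta)\in\operatorname{Br}(F)$.

Let $(h,u,v)$ represent a $p'$-element $t\in J$, with $h,u,v$ of order dividing a $p'$-number $m$. Then $u$ and $v$ extend $\theta$ and $\varphi$ to defect zero characters $\theta'$ of $K'=K\rtimes C_m$ and $\varphi'$ of $L'=L\rtimes C_m$. We also write $h$ for the generator of $C_m$, and let $P$ centralize it. The element $u$ is $P$-fixed because it has $p'$-order. By Lemma 1(b), $\theta'_P=\varphi'$.

The block of $K'P$ over $\theta'$ consists of the $p$ extensions of $\theta'$. Fix one of them, $\tilde\theta$. Brauer's second main theorem gives a constant $\gamma$ with
$$\tilde\theta(xl)=\gamma\varphi'(l)\qquad\text{for all $p$-regular }l\in L'.$$
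The orthogonality relations for generalized decomposition numbers give $p|\gamma|^2=p$.

Let $t_x$ be the operator on $M$ given by the action of $x$ on $V$. Since $\varphi'$ vanishes on $p$-singular elements,
$$\operatorname{tr}(t_xt)=\frac1{|L|}\sum_{l\in L}\tilde\theta(xhl)\,\varphi'((hl)^{-1})=\frac{\gamma}{|L|}\sum_{l\in L}|\varphi'(hl)|^2=\gamma.$$
Likewise $\operatorname{tr}t_x=\gamma$. As $\gamma\in\mathbb Z[\zeta_p]$ has absolute value $1$, we can choose $\tilde\theta$ so that $\gamma=\varepsilon\in\{\pm1\}$. Hence $n\equiv\dim M\equiv\varepsilon$.

Fix this operator $t_x$. The same computation for the other generators of $P$ gives $\operatorname{tr}(t_x^it)=\operatorname{tr}(t_x^i)=\varepsilon$ for $0<i<p$ and all $p'$-elements $t\in J$.

*Splitting by $F(\zeta_p)$.* An element of $\tilde H$ conjugates $t_x$ to a scalar multiple of $t_x$ with trace $\varepsilon$, so it centralizes $t_x$. If it also fixes $\zeta=\zeta_p$, it preserves the eigenspaces $M_1$ and $M_\zeta$ of $t_x$. We have
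$$\operatorname{tr}(t|M_1)-\operatorname{tr}(t|M_\zeta)=\frac{\varepsilon}{p}\sum_{i=1}^{p-1}(1-\zeta^{-i})=\varepsilon .$$
By Lemma 2, $F(\zeta_p)$ splits $\operatorname{ob}(\theta)$.

*Splitting at $p$.* Let $I\le\mathcal G$ be the inertia group of $\mathcal O$. Defect zero characters are $p$-rational, so $1\times I\le H$. Let $\mathcal D\le\bar H$ be the decomposition group of $\mathcal O$.

The ring $\mathcal O_0=\mathcal O^I$ is a strictly henselian discrete valuation ring, so both blocks are matrix algebras over it. Choose $\mathcal O_0$-lattices $V_0,W_0$ affording $\theta,\varphi$. The triples over $\mathcal D$ that preserve these lattices form an extension with kernel $\mathcal O_0^\times$.

This extension contains $J_1$. To see this, take such a triple over $h\in H^0$. Since $p\nmid\dim M$, we can rescale it by $\mathcal O_0^\times$ to have determinant $1$ on $M$. We can then rescale it by a $p'$-root of unity so that it lies in $J$.

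The extension also contains a normal copy of $I$, acting trivially on $V_0$ and $W_0$. So the restriction of $\operatorname{ob}(\theta)$ to $\mathcal D$ comes from $H^2(\mathcal D/I,\mathcal O_0^\times)$. This group is the Brauer group of a henselian discrete valuation ring with finite residue field, so it is zero. As $\mathcal O$ is arbitrary, the lemma follows. ∎

**Lemma 4.** *Let $P$ be abelian, and let $K=\prod_{x\in P}x(K_1)$ be a direct product whose indexed factors are permuted by $H$. Then $\operatorname{ob}(\theta)=0$ and $c(\theta)=c(\varphi)^{|P|}$.*

*Proof.* Put $r=|P|$. Adjoin $P$ to $H$ and then pass to the stabilizer of the first factor. This does not change $\bar H$. Identify $L$ with $K_1$ and write $V=V_1^{\otimes P}$, where $V_1$ affords $\theta_1$.

In any triple, $T$ is the product of an operator $T_1^{\otimes r}$ and the permutation of the factors induced by $h$. Let $S_i$ be the Schur functor of the hook partition $(r-i,1^i)$. Then $\tilde H$ acts, with scalars of weight one, on
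$$X_i=\operatorname{Hom}_L(W,S_iV_1)\qquad\text{by}\qquad f\mapsto S_i(T_1)fT'^{-1}.$$

Represent a $p'$-element $t\in J$ by $(h,u_1^{\otimes r},v)$ with $u_1,v$ of $p'$-order. As in Lemma 3, $u_1$ and $v$ extend $\theta_1$ and $\varphi$ to defect zero characters $\theta_1'$ and $\varphi'$ of $L\rtimes C_m$. By Lemma 1(b), $(\theta_1')^r\equiv n\varphi'$.

Now $(\theta_1')^r$ is congruent to the Galois conjugate of $\theta_1'$ obtained by raising $p'$-roots of unity to the $r$-th power. So that conjugate equals $\varphi'$. Thus $\varphi'(g)=\theta_1'(g^r)$ for $p$-regular $g$, and $c(\varphi)=c(\theta_1)$.

The $r$-th power sum is the alternating sum of the hook Schur functions. Hence
$$\sum_i(-1)^i\operatorname{tr}(t|X_i)=\frac1{|L|}\sum_{l\in L}\theta_1'((hl)^r)\,\varphi'((hl)^{-1})=\frac1{|L|}\sum_{l\in L}|\varphi'(hl)|^2=1 .$$
Apply Lemma 2. ∎

## 4. The formula

Fix an embedding $\mathbb F_p^\times\to\mathbb Q/\mathbb Z$. Let $\Gamma$ be a profinite group acting on $\overline{\mathbb Q}$. A character $\omega:\Gamma\to\mathbb F_p^\times$ then gives a class $\delta\omega\in H^2(\Gamma,\mathbb Z)$. For $z\in\mathbb Q^\times$, let $(\omega,z)\in H^2(\Gamma,\overline{\mathbb Q}^\times)$ be the image of $\delta\omega$ under $1\mapsto z$. If $\omega^e=1$ and $z$ is the $e$-th power of a $\Gamma$-fixed element, then $(\omega,z)=0$.

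Let $\kappa:\mathcal G\to\mathbb F_p^\times$ be the cyclotomic character. Then $(\kappa,z)\in\operatorname{Br}(\mathbb Q)$ is the class of a cyclic algebra $(\mathbb Q(\zeta_p)/\mathbb Q,z)$. If $z\equiv1\pmod p$, then $z$ is a $(p-1)$-th power in $\mathbb Q_p$, so $(\kappa,z)\in B(\bar H)$.

Let $p$ be odd and let $q$ be a power of a prime $\ell\ne p$. The classes below are split outside $\{\ell,\infty\}$, so the reciprocity law gives
$$\begin{aligned}&(\kappa,q)=0&&\text{if }q\equiv1\pmod p,\\&(\kappa,-q)=\text{the quaternion class ramified at }\ell,\infty&&\text{if }q\equiv-1\pmod p.\end{aligned}\tag{2}$$

Now let $P$ be elementary abelian, and let $\mathcal X$ be the set of its subgroups of index $p$. For $Q\in\mathcal X$, the stabilizer $\bar H_Q$ acts on $P/Q$ through a character $\omega_Q:\bar H_Q\to\mathbb F_p^\times$. Let $d_Q=\pm c(\theta_Q)/c(\theta_P)$ be the number $d(\theta_Q)$ for the action of $P/Q$ on $C_K(Q)$. Put
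$$\pi(\theta)=\sum_{Q\in\mathcal X/\bar H}\operatorname{cor}_{\bar H_Q}^{\bar H}(\omega_Q,d_Q)+(\kappa,d(\theta)).$$

**Theorem 5.** *Let $P$ be elementary abelian and assume $(*)$.*

1. $\operatorname{ob}(\theta)-\pi(\theta)\in B(\bar H)$.
2. *Under $(**)$, $\operatorname{ob}(\theta)=\pi(\theta)$, and $2(\kappa,d(\theta))=0$ in $\operatorname{Br}(\mathbb Q)$.*
3. *If $|P|=p$ and $H$ induces a group of order $e$ on $P$, then $d(\theta)^2$ is an $e$-th power in $\mathbb Q$.*

If an $H$-stable subgroup $P_0\le P$ acts trivially on $K$, then $d_Q=1$ for all $Q\not\ge P_0$. So in proving the theorem we may always replace $P$ by $P/P_0$.

## 5. Reductions

**Lemma 6.**

- (a) *If $Q\trianglelefteq P$ is $H$-stable, then $\operatorname{ob}_P(\theta)=\operatorname{ob}_Q(\theta)+\operatorname{ob}_{P/Q}(\theta_Q)$.*
- (b) *Inflating $\theta$ along an equivariant surjection $K^*\to K$ with central $p'$-kernel does not change $\operatorname{ob}(\theta)$ or the ratios $c(\theta_Q)/c(\theta_P)$.*

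*Proof.* (a) Compose $(h,T,T'')$ and $(h,T'',T')$ to get $(h,T,T')$. This exhibits $\tilde H$ as a Baer sum, and it preserves condition (b) of Lemma 1.

(b) Each $C_{K^*}(Q)$ maps onto $C_K(Q)$, so the modules involved are unchanged. ∎

From now until the end of Section 7, $P$ is elementary abelian. In Lemmas 7 and 8, $H$ contains the conjugations by $L$ and $P$, the subgroup $R\trianglelefteq K$ is $H$-stable, and $\eta$ denotes an irreducible constituent of $\theta_R$.

**Lemma 7.** *One can choose $\eta$ so that it is $P$-invariant and the Clifford correspondent $\psi\in\operatorname{Irr}(K_\eta)$ of $\theta$ is good. Then $H_\eta$ maps onto $\bar H$, $\operatorname{ob}(\psi)=\operatorname{ob}(\theta)$, and $c(\psi_Q)=c(\theta_Q)$ for all $Q\le P$.*

*Proof.* The idempotent $e_\theta$ is the orthogonal sum of the idempotents $e_\psi$ as $\eta$ varies. Applying $\operatorname{Br}_P$ writes $\bar e_\varphi$ as the orthogonal sum of the $\bar e_{\psi_P}$, taken over the $P$-invariant $\eta$ with $\psi$ good.

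Since $\bar e_\varphi$ is centrally primitive, these $\eta$ form a single $L$-orbit. So $H=LH_\eta$. The simple projective module of $\varphi$ is then induced from that of $\psi_P$, so $\varphi=\operatorname{Ind}\psi_P$ and $c(\psi_P)=c(\varphi)$. The same argument applies to each $Q\le P$.

Restrict triples over $H_\eta$ to $e_\psi V$ and $e_{\psi_P}W$. This identifies the two extensions of $H_\eta$, and it preserves condition (a) of Lemma 1. ∎

Suppose next that $\eta$ is $K$-invariant. Then
$$\overline{\mathbb Q}Ke_\eta=\overline{\mathbb Q}Re_\eta\otimes(\overline{\mathbb Q}Ke_\eta)^R.$$
The second factor is $K/R$-graded. Its homogeneous units form a central extension $\Lambda$ of $K/R$ by $\overline{\mathbb Q}^\times$, on which $H$ acts.

Suppose that $K^\flat\le\Lambda$ is a finite $H$-stable subgroup that maps onto $K/R$, and that $Z=K^\flat\cap\overline{\mathbb Q}^\times$ is a $p'$-group. Then $V=V_\eta\otimes V^\flat$, where $V^\flat$ affords an $H$-stable character $\theta^\flat\in\operatorname{Irr}K^\flat$.

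**Lemma 8.** *The characters $\eta$ and $\theta^\flat$ are good, and*
$$\operatorname{ob}(\theta)=\operatorname{ob}(\eta)+\operatorname{ob}(\theta^\flat),\qquad c(\theta_Q)=c(\eta_Q)\,c(\theta^\flat_Q)/|Z|\quad(Q\le P).$$

*Proof.* The second formula is clear for $Q=1$. So $\eta$ and $\theta^\flat$ have defect zero. Since $e_\theta e_\eta=e_\theta$, the character $\eta$ is good.

Write $ge_\eta=u_gs_g$ with $u_g\in\overline{\mathbb Q}Re_\eta$ and $s_g\in K^\flat$. Each $u_g$ has finite order. For $l\in L$ we have $s_l\in L^\flat:=C_{K^\flat}(P)$, because $p\nmid|Z|$. As $\theta(l)=\operatorname{tr}(u_l)\theta^\flat(s_l)$, the character $\theta^\flat$ is good.

The Frattini argument, applied to the defect group $P$ of the block $e_\eta$ of $RP$, gives $C_{K/R}(P)=LR/R$. Hence $L/C_R(P)\cong L^\flat/Z$.

Let $W_\eta$ and $W^\flat$ afford $\eta_P$ and $\theta^\flat_P$. For $l\in L$ there is a unique $v_l$ such that $(l,u_l,v_l)$ lies in the subgroup $J_1$ belonging to $\eta$. The $v_l$ have the same factor set as the $u_l$. So
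$$\rho'(l)=v_l\otimes s_l$$
defines a representation of $L$ on $W_\eta\otimes W^\flat$.

This representation is irreducible, because $C_R(P)$ spans $\operatorname{End}(W_\eta)\otimes1$ and $L$ covers $L^\flat/Z$. Its value of $c$ is the $p'$-number $c(\eta_P)c(\theta_P^\flat)/|Z|$. By (1) and Lemma 1(b), its character is congruent to a unit multiple of $\theta_L$. So it affords $\varphi$. This proves the second formula for $P$, and the same argument proves it for each $Q$.

Take triples for $\eta$ and for $\theta^\flat$ over the same $h\in H$. Their tensor product is a triple for $\theta$. For the condition involving $\rho'$, this holds because $J_1$ is normal. Thus $\tilde H$ is the Baer sum of the two extensions.

Finally, let $(h,u,v)$ and $(h,u^\flat,v^\flat)$ lie in the respective subgroups $J$. Then $(hl,uu_l,vv_l)$ also lies in $J$, so
$$\operatorname{tr}(uu_l)\operatorname{tr}(u^\flat s_l)\equiv n\operatorname{tr}(vv_l)\operatorname{tr}(v^\flat s_l)\qquad(l\in L).$$
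By Lemma 1(b), the tensor product lies in the subgroup $J$ belonging to $\theta$. ∎

**Lemma 9.** *Let $K=\prod_{i\in I}K_i$ be a direct product of $P$-stable subgroups permuted by $H$, and let $\theta=\bigotimes\theta_i$. If the conclusions of Theorem 5 hold for each $\theta_i$ and the stabilizer $H_i$ of $i$, then they hold for $\theta$ and $H$.*

*Proof.* We have $M=\bigotimes M_i$. By Lemma 1(c), $\operatorname{ob}$ is additive over the $H$-orbits on $I$, and so is $\pi$. We may thus assume that $H$ is transitive. Put $m=|H^0:H_1^0|$. We claim that
$$\operatorname{ob}(\theta)=m\operatorname{cor}_{\bar H_1}^{\bar H}\operatorname{ob}(\theta_1),\qquad\pi(\theta)=m\operatorname{cor}_{\bar H_1}^{\bar H}\pi(\theta_1).\tag{3}$$

Work modulo $\mu$. Choose lifts to $\tilde H_1$ of the elements of $H_1$ by pulling back a normalized set-theoretic section of $\tilde H_1/J\to\bar H_1$. Their cocycle $\alpha$ is inflated from $\bar H_1$. Choose coset representatives for $H/H_1$ of the form $yz$, where $y$ represents $H/H^0H_1$ and $z\in H^0$ represents $H^0H_1/H_1$.

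Tensor induction gives lifts $t(h)\in\tilde H$ whose cocycle is given by the usual corestriction formula. With our representatives, this cocycle is the inflation of $m\operatorname{cor}_{\bar H_1}^{\bar H}\alpha$.

Let $h\in H^0$ have $s$ cycles on $I$. Then $\operatorname{tr}t(h)$ is a product of $s$ factors, each congruent to $\dim M_1\equiv\pm1$. If $\dim M_1\equiv1$, it follows that $t(h)\in J$. Otherwise multiply every $t(h)$, $h\in H$, by the sign of $h$ on $I$. This leaves the cocycle unchanged and puts $t(H^0)$ inside $J$. The first equation of (3) follows.

By Shapiro's lemma, the classes $\delta\omega_Q$ define a class $\Xi\in H^2(\bar H,\mathbb Z[\mathcal X])$. The sum in the definition of $\pi(\theta)$ is the cup product of $\Xi$ with the invariant homomorphism $\mathbb Z[\mathcal X]\to\overline{\mathbb Q}^\times$, $Q\mapsto d_Q$. This homomorphism is the product of the $|I|$ conjugates of the one for $\theta_1$. Also $d(\theta)=d(\theta_1)^{|I|}$. The projection formula now gives the second equation of (3).

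Parts 1 and 2 of the theorem follow. For part 3, let $e_1$ be the order of the group induced by $H_1$ on $P$, and note that $e$ divides $e_1|I|$. ∎

## 6. Extraspecial groups

**Proposition 10.** *Let $K$ be an extraspecial $\ell$-group with $\ell\ne p$, of exponent $\ell$ if $\ell$ is odd. Suppose that $C_K(P)=Z(K)$ and that $\theta$ is faithful. Then all the conclusions of Theorem 5 hold, including $\operatorname{ob}(\theta)=\pi(\theta)$.*

*Proof.* Put $X=K/Z(K)$. Group the eigencharacters of $P$ on $X\otimes\overline{\mathbb F}_\ell$ into orbits under $\lambda\mapsto\lambda^\ell$ and $\lambda\mapsto\lambda^{-1}$. This gives an orthogonal decomposition of the symplectic space $X$, whose summands are permuted by $H$. By Lemmas 6(b) and 9 we may assume that there is only one orbit, and then that $|P|=p$. If $p=2$, both classes vanish by Lemma 3. So let $p$ be odd.

Let $E=\langle\ell,-1\rangle\le\mathbb F_p^\times=\operatorname{Aut}(P)$. Write $|E|=2f$ and $q=\ell^f$. Since $H$ preserves the eigencharacters, $\bar H\le E\times\mathcal G$. Let $\omega$ be the projection to $E$.

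The $P$-module $X$ is an orthogonal sum of isometric nondegenerate submodules of order $q^2$. If $-1\notin\langle\ell\rangle$, each is the sum of an irreducible module and its dual. Otherwise each is a Hermitian line over $\mathbb F_{q^2}$. For $\ell=2$ the invariant quadratic form is determined by the symplectic form, since $C_X(P)=0$. By coprime action, equivariant isometries lift to equivariant isomorphisms of extraspecial groups.

So $K$ is a central product of copies of one of the models below, for a suitable embedding of $P$. For each model we give an operator group with $\bar H=E\times\mathcal G$. Letting it act diagonally and using Lemmas 6(b) and 9 again, we see that it suffices to treat the models.

In the models $d(\theta)=\pm q$. So part 3 holds, and $2(\kappa,d(\theta))=0$ by (2). Also $\dim W=1$, and we identify $M$ with $V$.

Suppose that a generator of $E$ has a lift $t\in\tilde H/J$ which commutes with the lifts of $\mathcal G$ and satisfies $t^{2f}=z\in\mathbb Q^\times$. Then $\operatorname{ob}(\theta)=(\omega',z)+\operatorname{ob}(\theta)|_{\mathcal G}$ for a faithful character $\omega'$ of $E$. If $z^2$ is a $2f$-th power, then $(\omega',z)=(\omega,z)$. It therefore suffices to find such a $t$ with
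$$t^{2f}\in d(\theta)\,\mathbb Q^{\times2f},$$
and to check that $\operatorname{ob}(\theta)|_{\mathcal G}$ is the class listed in (2).

**Case 1: $-1\notin\langle\ell\rangle$.** Here $f$ is odd, $q\equiv1\pmod p$, and $d(\theta)=q$.

Let $V$ be the space of functions $\mathbb F_q\to\overline{\mathbb Q}$. Let $K$ be generated by the translations and the multiplications by additive characters, and let $P\le\mathbb F_q^\times$ act by dilations. The following operators normalize $K$ and $P$:

- all dilations;
- the permutation $\Phi$ induced by $x\mapsto x^\ell$;
- the Fourier transform $\mathcal F$ with kernel $\zeta_\ell^{\operatorname{Tr}(xy)}$;
- the elements of $\mathcal G$, acting on values.

They generate an operator group with $\bar H=E\times\mathcal G$. The dilations have trace $1$ or $q$, so they lie in $J$. Modulo dilations, $\Phi$ and $\mathcal F$ commute with each other and with $\mathcal G$, and $\mathcal F^2=q$.

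So $t=\Phi\mathcal F$ satisfies $t^{2f}=q^f\in q\,\mathbb Q^{\times2f}$. The class on $\mathcal G$ is zero, as required by (2).

**Preparation for the other cases.** Let $-1\in\langle\ell\rangle$. Then $q\equiv-1\pmod p$ and $d(\theta)=-q$. We have $X=\mathbb F_{q^2}$ and $P\le U=\{x:x^{q+1}=1\}$.

In the models below $U$ acts on $K$. As $U$ is cyclic, this action lifts to a representation on $V$, with character $\psi$ say. Computing the trace of conjugation on $\operatorname{End}V$ gives $|\psi(x)|^2=1$ for $x\ne1$. Hence $[\psi,\psi]=q=\psi(1)$, and $\psi$ is multiplicity free. After twisting by a linear character,
$$V=\bigoplus_{1\ne\nu\in\operatorname{Irr}U}V_\nu,\qquad\dim V_\nu=1.$$
The chosen lift of $x\ne1$ is the unique lift with trace $-1$. So these lifts lie in $J$, and they are permuted by every operator whose action on $K$ normalizes $U$.

**Case 2: $-1\in\langle\ell\rangle$ and $\ell$ odd.** Choose $\xi\ne0$ with $\xi^q=-\xi$. Let $K=X\times\mathbb F_\ell$ be the Heisenberg group of the form $\operatorname{Tr}_{\mathbb F_{q^2}/\mathbb F_\ell}(\xi xy^q)$. A similitude of $X$ acts on $K$, acting on the centre by its multiplier.

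Let $H$ consist of the pairs $(g,\sigma)$, where $g$ is a similitude of the form $x\mapsto\alpha x^{\ell^j}$, and $\sigma\in\mathcal G$ raises $\zeta_\ell$ to the power given by the multiplier of $g$. Then $H^0=U$.

Let $\nu_0$ be the quadratic character of $U$. The line $V_{\nu_0}$ is $\tilde H$-stable. Identify $H$ with the stabilizer in $\tilde H$ of a nonzero vector of this line. Modulo $J$, an element $x\in U$ then equals the scalar $\nu_0(x)$.

Choose $\alpha$ with $\alpha^{q+1}=\xi^{\ell-1}$. Then $w:x\mapsto\alpha x^\ell$ is an isometry that maps to a generator of $E$, and
$$w^{2f}=\alpha^{(q^2-1)/(\ell-1)}=\xi^{q-1}=-1\in U.$$
Let $\sigma(\zeta_\ell)=\zeta_\ell^s$. Lift $\sigma$ to $H$ using multiplication by an element $\beta$ with $\beta^{q+1}=s$. The commutator of $w$ with this lift is $\beta^{\ell-1}\in U$, and
$$\nu_0(\beta^{\ell-1})=\Big(\frac s\ell\Big)=\frac{\sigma(\sqrt{\ell^*})}{\sqrt{\ell^*}},\qquad\ell^*=(-1)^{(\ell-1)/2}\ell .$$
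So $t=\sqrt{\ell^*}\,w$ commutes modulo $J$ with the lifts of $\mathcal G$. Moreover
$$t^{2f}=(\ell^*)^f\,\nu_0(-1)=(-1)^{(q-1)/2}q\cdot(-1)^{(q+1)/2}=-q .$$

The group $\{\beta:\beta^{q+1}\in\mathbb F_\ell^\times\}$ is cyclic, and the $(\ell-1)$-th power of a generator generates $U$. So the class on $\mathcal G$ is that of the cyclic algebra $(\mathbb Q(\zeta_\ell)/\mathbb Q,-1)$. This is the quaternion class ramified at $\ell$ and $\infty$, as required by (2).

**Case 3: $-1\in\langle\ell\rangle$ and $\ell=2$.** The quadratic form is $\operatorname{Tr}_{\mathbb F_q/\mathbb F_2}(x^{q+1})$, which has minus type. So $A=\mathbb QKe_\theta$ is a matrix algebra over the rational Hamilton quaternions. This gives the required class on $\mathcal G$. Also, $V$ has a nondegenerate $K$-invariant alternating form $\langle\,,\rangle$, whose adjoint involution $*$ is induced by $g\mapsto g^{-1}$.

Since $C_X(P)=0$, coprime action gives $N_{\operatorname{Aut}K}(P)\cong N_{O(X)}(P)$. Thus $U$ acts on $K$, and so does the map $w:x\mapsto x^2$, which has order $2f$. Take $H=(U\rtimes\langle w\rangle)\times\mathcal G$, and choose $t\in A$ inducing $w$. Then $t$ commutes with the lifts of $\mathcal G$. Both $t^{2f}=z$ and $t^*t=s$ are rational scalars.

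We first determine $s$. The fixed space of $w$ on $X$ is $\mathbb F_2$. Choose $g\in K$ so that $t_1=tg$ centralizes the preimage of $\mathbb F_2$ in $K$. Conjugation by $t_1$ then has trace $2$ on $A$. So
$$2=\operatorname{tr}(t_1)\operatorname{tr}(t_1^{-1})=\operatorname{tr}(t_1)^2/s,$$
and $s\in2\,\mathbb Q^{\times2}$.

Next we determine $z$. The chosen lifts of $U$ are similitudes of the alternating form. Each has the same nonzero trace as its inverse, so they are isometries. Hence the form pairs $V_\nu$ perfectly with $V_{\nu^{-1}}$. The operator $y=t^f$ inverts $U$, so it maps $V_\nu$ onto $V_{\nu^{-1}}$. For $0\ne v\in V_\nu$ we get
$$0\ne s^f\langle v,yv\rangle=\langle yv,y^2v\rangle=-z\langle v,yv\rangle .$$
Therefore $z=-s^f\in-q\,\mathbb Q^{\times2f}$. ∎

## 7. Proof of Theorem 5

We use induction on $|K|$. The case $K=1$ is trivial, and the hypotheses pass to subgroups. Assume that $H$ contains the conjugations by $L$ and $P$. Let $R$ be a maximal proper $H$-stable normal subgroup of $K$.

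By Lemma 7 and induction, we may assume that the constituent $\eta$ of $\theta_R$ is $K$-invariant. It has defect zero.

Let $R_1/R$ be a $p$-subgroup of $K/R$. The unique block of $R_1$ covering $\eta$ has a defect group that complements $R$ [NT, Ch. V, Theorem 5.16]. Its characters of height zero therefore extend $\eta$. This has two consequences:

- $K/R$ is not a $p$-group, since $\theta$ has defect zero;
- the class of $\Lambda$ in $H^2(K/R,\overline{\mathbb Q}^\times)$ has $p'$-order.

By Lemma 8 and induction for $R$, it suffices to find a subgroup $K^\flat$ as in that lemma and to prove the theorem for $\theta^\flat$.

**The abelian case.** Suppose $X=K/R$ is an elementary abelian $\ell$-group. Put $K^\flat=\{s\in\Lambda:s^\ell=1\}$ if $\ell$ is odd, and $K^\flat=\{s\in\Lambda:s^4=1\}$ if $\ell=2$. Since $H$ is irreducible on $X$, both $C_X(P)$ and the radical of the commutator form are $0$ or $X$.

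If $C_X(P)=X$, then $P$ centralizes $K^\flat$ and there is nothing to prove. So let $C_X(P)=0$.

If the form is nondegenerate, replace $K^\flat$ by the extraspecial group $[K^\flat,P]$ and apply Proposition 10.

If the form is trivial, then $\theta^\flat$ is linear, and the triples with $T=T'$ show that $\operatorname{ob}(\theta^\flat)=0$. Here $d_Q=|C_X(Q)|$ and $d(\theta^\flat)=|X|$. The image of $\omega_Q$ permutes the eigencharacters of $P/Q$ on $C_X(Q)$ freely and preserves their multiplicities. So its order divides $\dim C_X(Q)$. This proves part 3 and shows that $(\omega_Q,d_Q)=0$. By (2), $\pi(\theta^\flat)=0$.

**The nonabelian case.** Suppose $K/R$ is a direct product of copies of a nonabelian simple group $S$. Take $K^\flat=\Lambda'$. This is a finite perfect central extension of $K/R$. The order of $Z$ is the order of the class of $\Lambda$, so it is prime to $p$.

By Lemmas 6(b) and 9 we may change notation and assume the following. The group $K=\prod K_i$ is a direct product of quasisimple groups with $p'$-centres and simple quotient $S$. The group $P$ acts faithfully and permutes the factors transitively. Let $P_1\le P$ be the common stabilizer of the factors.

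Apply Lemma 4 to the action of $P/P_1$ on $C_K(P_1)$, and to the action of $P/Q$ on $C_K(Q)$. This gives
$$\operatorname{ob}_{P/P_1}(\theta_{P_1})=0,\qquad d_Q=c(\varphi)^{p-1}\quad\text{for }P_1\le Q\in\mathcal X.\tag{4}$$
If $P_1=1$, then also $d(\theta)=c(\varphi)^{|P|-1}$ is a $(p-1)$-th power. So $\operatorname{ob}(\theta)=\pi(\theta)=0$, and all three parts hold.

Let $P_1\ne1$. We claim that $P_1$ embeds in $\operatorname{Out}(S)$. Suppose that $1\ne x\in P_1$ induces an inner automorphism of $K_1/Z(K_1)$. Then it is inner on $K_1$, and hence on every $K_i$. So it acts on $K$ as an element $g\in K$ of order $p$. The central $p$-subgroup $\langle g^{-1}x\rangle$ of $K\langle x\rangle$ lies in the defect group $\langle x\rangle$ of the block $e_\theta$. This forces $g=1$, a contradiction.

In particular $(**)$ fails, so part 2 does not arise.

We have $H=P\,N_H(K_1)$. The commutators of $P_1$ with $N_H(K_1)$ lie in $P_1$ and map into $\operatorname{Out}(S)'$. By $(*)$ they are trivial, so $H$ centralizes $P_1$. Lemmas 3 and 6(a), together with (4), give $\operatorname{ob}(\theta)\in B(\bar H)$.

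If $Q\not\ge P_1$, then $P=QP_1$ and so $\omega_Q=1$. With (4) this gives $\pi(\theta)=(\kappa,d(\theta))\in B(\bar H)$, which proves part 1. Part 3 holds because $e=1$ when $P=P_1$. ∎

## 8. Proofs of the main results

### Proof of Theorem A

**The field.** Assume $(*)$. Choose an $N$-stable series $1=P_0<\dots<P_s=P$ with elementary abelian factors. Consider all the numbers $d_Q$ attached to the actions of $P_i/P_{i-1}$ on $C_K(P_{i-1})$ and the characters $\theta_{P_{i-1}}$.

Fix one of them. Let $e=2^jm$, with $m$ odd, be the order of $\omega_Q$ for the operator group $(N\times\mathcal G)_\theta$. Then $j\le a$. By Theorem 5(3), applied to $P_i/Q$ acting on $C_K(Q)$, the number $d_Q^2$ is an $e$-th power. So there are $z,r\in\mathbb Q$ with $r>0$ and
$$d_Q=z^m,\qquad z^2=r^{2^j}.$$

Since $d_Q\equiv1\pmod p$, the residue of $z$ has odd order. By Hensel's lemma there is $y\in\mathbb Q_p$ with $y^{2^j}=z$. Then $y^e=d_Q$ and $(y/\sqrt r)^{2^{j+1}}=1$, so $y\in k_p$. Let $k_0$ be generated by these finitely many elements $y$. If $p=2$, then $k_0=\mathbb Q$.

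Let $H=(N\times\operatorname{Gal}(\overline{\mathbb Q}/k))_\theta$. Since $F_0\subseteq k$, it maps onto $\operatorname{Gal}(\overline{\mathbb Q}/k)$. For this $H$, all the symbols $(\omega_Q,d_Q)$ vanish.

By Theorem 5 and Lemma 6(a), $\operatorname{ob}(\theta)$ is inflated from a class $\beta\in\operatorname{Br}(k)$ that is split by $k(\zeta_p)$ and at all primes above $p$. Under $(**)$ we can take $\beta$ to be the restriction of $(\kappa,d(\theta))$, because $d$ is multiplicative along the series. For the same reason $(\kappa,d(\theta))$ has order at most $2$.

Now assume instead that $N/C_G(P)$ is a $p$-group. Choose a series whose factors have order $p$ and are centralized by $N$. Lemmas 3 and 6(a) then give such a class $\beta$ with $k_0=\mathbb Q$. Under $(**)$, Theorem 5 identifies it as before.

**The equivalence.** Let $D$ be a central simple $k$-algebra. The simple right $D\otimes_k\overline{\mathbb Q}$-module $\Sigma$ carries a projective semilinear action of $\operatorname{Gal}(\overline{\mathbb Q}/k)$ that commutes with $D$. Choose $D$ so that this action has class $-\beta$. Then $[D]=\pm\beta$, and parts 2 and 3 hold.

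The two classes cancel on $\operatorname{Hom}(W,V)\otimes\Sigma$. So this space is a semilinear $K\rtimes H$-module, on which $H^0$ acts through $J_1$.

Put $\Delta=\{(g,h)\in G\times N:gK=hK\}$. The group $K\rtimes H$ is the stabilizer of $\theta$ in $\Delta\times\operatorname{Gal}(\overline{\mathbb Q}/k)$. For $l\in L$, the triple $(l,\rho(l),\rho'(l))$ acts trivially on $M$, so it lies in $J_1$. Hence $K\times L\le\Delta$ acts on our module in the natural way.

Induce the module to $\Delta\times\operatorname{Gal}(\overline{\mathbb Q}/k)$ and apply Galois descent. We obtain a $k\Delta$-module $X$ with a commuting right action of $D$, such that
$$X\otimes_k\overline{\mathbb Q}\cong\bigoplus_iV_i\otimes W_i^*\otimes\Sigma .$$
Here the $V_i$ afford the distinct conjugates of $\theta$, and the $W_i$ afford their correspondents, which are also distinct. So $X$ is a Morita bimodule between $kKb$ and $D\otimes_kkLb'$.

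Marcus's criterion [Ma, Theorem 5.1.2] says that a Morita bimodule between the identity components of two strongly graded algebras induces a graded Morita equivalence if it extends to their diagonal subalgebra. The action of $\Delta$ is such an extension. This proves part 1. ∎

### Proof of Corollary B

We follow the standard reduction for $p$-solvable groups (compare [OW, T2]), by induction on $|G|$. Put $A=\operatorname{Aut}(G)_P$, $\Gamma=A\times\operatorname{Gal}(\overline{\mathbb Q}/k_p)$ and $Z=O_p(G)$.

All the characters concerned have $Z'$ in their kernel, so we may assume that $Z$ is abelian. Let $R/Z=O_{p'}(G/Z)$, let $K$ be a Hall $p'$-subgroup of $R$, and put $Y=[Z,R]$.

Suppose $Y\ne1$. Then $G=Y\rtimes N_G(K)$, and the complements obtained from different choices of $K$ are $Y$-conjugate. So each $\lambda\in\operatorname{Irr}Y$ has a canonical extension to $G_\lambda$, namely the one that is trivial on $N_G(K)_\lambda$.

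By the theorems of Clifford and Gallagher, $\operatorname{Irr}_{p'}(G)$ is parametrized $\Gamma$-equivariantly by the $N_G(P)$-orbits of pairs $(\lambda,\xi)$, where $\lambda$ is $P$-invariant and $\xi\in\operatorname{Irr}_{p'}(G_\lambda/Y)$. The same holds for $N_G(P)$, with $\xi\in\operatorname{Irr}_{p'}(N_{G_\lambda}(P)/Y)$. Apply induction to $G_\lambda/Y$ for one $\lambda$ in each $\Gamma$-orbit, and transport the bijections by $\Gamma$.

Suppose $Y=1$. Then $R=Z\times K$ and $K=O_{p'}(G)$. Put $Q=P\cap O_{p',p}(G)$. If $Q\trianglelefteq G$, then $Q=Z$, and $G/R$ has no nontrivial normal $p$- or $p'$-subgroup. In that case $G=R=N_G(P)$ and we are done.

Otherwise apply Theorem A to $K\trianglelefteq G\rtimes A$ and the $p$-subgroup $Q$. Do this for one $Q$-invariant $\theta\in\operatorname{Irr}K$ in each $\Gamma$-orbit. The stabilizer of $b$ in $\operatorname{Gal}(\overline{\mathbb Q}/k_p)$ fixes $k$, so the resulting bijections can be transported by $\Gamma$.

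Every $p'$-degree character of $G$ lies over a $Q$-invariant character of $K$. The Glauberman correspondence maps these characters bijectively onto $\operatorname{Irr}C_K(Q)$. We therefore get a $\Gamma$-equivariant bijection $\operatorname{Irr}_{p'}(G)\to\operatorname{Irr}_{p'}(N_G(Q))$. Since $N_G(P)\le N_G(Q)<G$, induction completes the construction.

Finally, an automorphism of odd order of $\mathbb Q(\zeta_{|G|})$ is trivial on the $2$-extension $k_p\cap\mathbb Q(\zeta_{|G|})$. So it extends to an element of $\operatorname{Gal}(\overline{\mathbb Q}/k_p)$. ∎

### Proof of Proposition C

Let $X$ be the Heisenberg group of order $\ell^3$, with $\mathrm{GL}_2(\ell)$ acting naturally on $X/Z(X)$ and by the determinant on $Z(X)$. Inside $\mathbb F_{\ell^2}^\times\le\mathrm{GL}_2(\ell)$, let $T$ be the Hall $p'$-subgroup and $P$ the subgroup of order $p$. Let $w$ be the map $x\mapsto x^\ell$. Put
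$$K=X\rtimes T,\qquad G=K\rtimes(P\rtimes\langle w\rangle).$$

Both $L=Z(X)\rtimes T$ and $N$ map onto $\mathrm{AGL}_1(\ell)$. Let $\varphi$ be the inflation to $L$ of its irreducible character of degree $\ell-1$. Then $\varphi$ extends to a rational representation of $N$.

The Glauberman correspondent $\theta\in\operatorname{Irr}K$ of $\varphi$ is rational valued and $G$-invariant. It lies over the faithful characters of $X$, so it has degree $\ell(\ell-1)$. Hence $d(\theta)=-\ell$. For $H=\langle w\rangle\times\mathcal G$, Theorem 5 gives
$$\operatorname{ob}(\theta)=(\omega,-\ell)+(\kappa,-\ell).$$
By (2), $\mathbb QKe_\theta$ has the quaternion class ramified at $\ell$ and $\infty$. So $\theta$ has Schur index $2$.

Let $u\in\mathbb QKe_\theta$ induce $w$, and put $u^2=z\in\mathbb Q^\times$. Then $(\omega,z)=(\omega,-\ell)$. On $\langle w\rangle\times\mathcal G$, a symbol $(\omega,z')$ vanishes only if $w$ has a lift of order two commuting with $\mathcal G$, that is, only if $z'$ is a rational square. Hence $z\in-\ell\,\mathbb Q^{\times2}$.

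The two extensions of $\theta$ to $K\langle w\rangle$ send $w$ to $\pm u/\sqrt z$. So their field of values is $\mathbb Q(\sqrt{-\ell})$. A bijection that preserves degree ratios must match the rational extension of $\varphi$ with an extension of $\theta$ to $G$. If it commutes with $\operatorname{Gal}(\overline{\mathbb Q}/k)$, then $\sqrt{-\ell}\in k$. ∎
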